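# A Small Sample Captures the Real-Time Flexibility of Any Storage Fleet

Claude

*Autonomous unpublished manuscript*

**Abstract.** An aggregator must describe a large storage fleet by a small model, and then deliver what is scheduled on that model without knowing future requests. For fleets that only discharge, the capacity curve of Evans, Tindemans and Angeli achieves this exactly. We treat devices that charge and discharge over $T$ periods, with individual efficiencies, leakage, inflows and time-varying limits. For efficiencies bounded below, we prove that a weighted random sample of $O(T\log T/\varepsilon^2)$ devices is equivalent to the fleet in real time: each can follow every schedule of the other, without foresight, to within a fraction $\varepsilon$ of the fleet's power range. This size is optimal up to the logarithm. A sample of size polynomial in $T$ and $1/\varepsilon$ can be followed with no error at all, while retaining a fraction $1-\varepsilon$ of the flexibility. In contrast, for devices with many coupled reservoirs, every comparably accurate model can require superpolynomial size.

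## Nomenclature

| Symbol | Meaning |
|---|---|
| $n,\ m$ | Numbers of devices in the fleet and in the sample |
| $T,\ N=2T$ | Numbers of periods and of steps |
| $\mathcal N,\ \mathcal M$ | Fleet and model |
| $u_{it},\ \bar p_{it}$ | Output and power range of device $i$ in period $t$ |
| $P$ | Largest total power range in any period |
| $\kappa$ | Smallest round-trip efficiency |
| $q_i,\ w_i$ | Sampling probability and weight of device $i$ |
| $\pi,\ V(\pi)$ | Price process and optimal expected revenue |
| $\mu_k$ | Marginal value of stored energy after step $k$ |

## I. Introduction

### A. Background

A system operator cannot schedule millions of batteries, electric vehicles and thermal loads individually. It needs a short description of what they can do together. That description must remain valid when dispatch decisions are taken one period at a time.

Evans, Tindemans and Angeli [1] met both needs for permanently connected devices that only discharge. Their capacity curve characterises the feasible requests, and one feedback policy meets all of these without a forecast. The second property fails once devices recharge or have limited availability [2]–[4]. The set of feasible requests then overstates what can be delivered in real time.

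Work on more general fleets falls into three groups. The first describes the feasible set exactly, by exponentially many inequalities or as a generalised polymatroid [5], [6].

The second approximates that set, for example by zonotopes [7], several virtual batteries [8] or a learned mean-field surrogate [9]. Convex geometry supplies strong guarantees here. A Minkowski sum of centrally symmetric convex sets in $\mathbb R^T$ is approximated within $1\pm\varepsilon$ by $T/\varepsilon^2$ reweighted summands, up to logarithms [10]. For segments the dependence on $T$ is linear [11]. These guarantees concern requests known in advance.

The third group constructs models that come with a real-time controller. Examples are generalised batteries [12], discharge followed by recovery [13], and the composite battery of [14], which assumes common efficiencies and power-to-energy ratios. These are sufficient conditions, and they do not guarantee a small loss of flexibility on a general fleet.

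This leaves a basic question. Does every storage fleet have a model that is accurate in real time, with size independent of $n$ and polynomial in $T$? Clustering similar devices gives a bound exponential in $T$, since a device has order $T$ parameters. Applying [10] on a scenario tree gives a model that depends on the tree, with a size bound that grows with it. To our knowledge the question has been open.

### B. Contribution of this paper

We answer the question affirmatively for the standard linear storage model.

- A sample of $O(T\log T/(\kappa\varepsilon^2))$ devices, drawn in proportion to power range, is equivalent to the fleet in real time within $\varepsilon P$ (Theorem III.3). One sample serves all requests, forecasts and scenario trees.
- A sample of polynomial size can be followed exactly and loses only a fraction $\varepsilon$ of the flexibility. Its size does not depend on any device parameter (Theorem III.5).
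- The first bound is optimal up to $\log T$, and the second cannot be less than quadratic in $T$ (Theorems IV.1 and IV.2).
- Convexity alone does not give such results. For multi-reservoir devices, a model of any kind can need $2^{\Omega(\sqrt T)}$ bits (Theorem IV.3).

The main idea is that one step of dynamic programming for storage sorts a curve of marginal values. Sorting does not increase Euclidean distances. It therefore does not amplify sampling error, however uncertainty unfolds between steps.

Several ingredients are borrowed. Marginal value recursions for storage are standard [15], and Lemma III.1 is a separation argument in the manner of Blackwell [16]. Lemma A.2 adapts the layer-by-layer comparison used in learning theory [17]. Theorem IV.1 follows lower bounds for cut sparsifiers [18], and Theorem IV.3 uses the polynomial technique of interactive proofs [19], [20].

### C. Motivating example

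Consider two lossless fleets that start empty, may charge only in period 1, and must be empty after period 3. Fleet A is one battery of capacity 2, which can discharge up to 1 in each of periods 2 and 3. Fleet B has two batteries of capacity 1. One can discharge only in period 2 and the other only in period 3.

Both fleets have the feasible set $\{(-x-y,x,y):x,y\in[0,1]\}$. After absorbing one unit, A can meet either continuation $(1,0)$ or $(0,1)$. Fleet B has already divided that unit between its batteries, and misses one continuation by at least $1/2$. Thus even an exact description of the feasible set does not determine real-time capability.

### D. Organisation of the paper

Section II defines real-time equivalence. Section III states the main results and Section IV gives examples that limit them. Sections V and VI discuss consequences and open problems. Proofs are in the Appendix.

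## II. Mathematical Formulation

### A. Problem description

In period $t=1,\dots,T$, device $i$ charges by $c_{it}\in C_{it}$ and discharges by $d_{it}\in D_{it}$. Its output is $u_{it}=d_{it}-c_{it}$, and its energy obeys

$$e_{it}=a_{it}e_{i,t-1}+\gamma_i^c c_{it}-d_{it}/\gamma_i^d+f_{it}\in E_{it}. \tag{1}$$

Here $C_{it},D_{it}\subset[0,\infty)$ and $E_{it}$ are compact intervals, and $a_{it},\gamma_i^c,\gamma_i^d\in(0,1]$. The inflows $f_{it}$ and initial energy $e_{i0}$ are given. An unavailable device has $C_{it}=D_{it}=\{0\}$. We assume that each device has a feasible schedule. Writing $|\cdot|$ for length, define

$$\bar p_{it}=|C_{it}|+|D_{it}|,\qquad P=\max_t\sum_i\bar p_{it},\qquad \kappa=\min_i\gamma_i^c\gamma_i^d .$$

We exclude the trivial case $P=0$.

### B. Real-time equivalence

A *resource* is a nonempty compact convex set of schedules $\xi=(\xi_1,\dots,\xi_T)$. The vector $\xi_t$ contains the decisions of period $t$, and the output $u_t$ is an affine function of $\xi_t$. Devices and fleets are resources. The *contraction* of a resource by $\lambda$ about a profile $u^0$ has the same schedules and the output $u^0+\lambda(u-u^0)$.

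**Definition II.1.** Resource $A$ *follows* resource $B$ within $b$ if there is a map from schedules of $B$ to schedules of $A$ such that, for every $t$:

1. the decision of $A$ in period $t$ depends only on the decisions of $B$ in periods $1,\dots,t$;
2. the two outputs in period $t$ differ by at most $b$.

The resources are *equivalent within $b$* if each follows the other within $b$. We say *exactly* when $b=0$.

Composing this map with any controller for $B$ gives a controller for $A$ that uses the same information. Their outputs differ by at most $b$ in every period and every outcome.

### C. Sampled models

A *reweighted model* has output $o+\sum_iw_iu_i$, where $o\in\mathbb R^T$ is fixed and $w_i\ge0$. Its *size* is the number of nonzero weights. It is a fleet of scaled devices of the form (1), plus a fixed profile.

Given probabilities $q_i$ and reference profiles $\bar u_i$, draw $i_1,\dots,i_m$ independently from $q$. The *sampled model* has

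$$w_i=\frac{\#\{j:i_j=i\}}{mq_i},\qquad o=\sum_i(1-w_i)\bar u_i, \tag{2}$$

with $w_i=0$ if $q_i=0$.

## III. Results on Real-Time Equivalence

### A. Two system properties

A *price process* consists of a finite probability space, a filtration $\mathcal F_0\subseteq\dots\subseteq\mathcal F_T$ with $\mathcal F_0$ trivial, and adapted real prices $\pi_t$. Put

$$V_A(\pi)=\max\mathbb E\sum_t\pi_tu_t,\qquad \|\pi\|=\mathbb E\sum_t|\pi_t|,$$

where the maximum is over adapted schedules of $A$. Values add across devices.

**Lemma III.1.** *$A$ follows $B$ within $b$ if and only if $V_B(\pi)\le V_A(\pi)+b\|\pi\|$ for every price process.*

Now fix one device. Split each period into a charging step and a discharging step, giving $N=2T$ steps

$$e_k=a_ke_{k-1}+z_k,\qquad z_k\in Z_k,\qquad e_k\in X_k. \tag{3}$$

Step $2t-1$ carries the leakage and has $z=\gamma^cc+f$. Step $2t$ has $a_k=1$ and $z=-d/\gamma^d$. We take $X_k$ to be the interval of values that $e_k$ attains on feasible schedules, so $a_kX_{k-1}\subseteq X_k-Z_k$. Let $\ell_k=|Z_k|$.

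Up to a constant, step $k$ contributes $\beta_kz_k$ to the output, where $\beta_{2t-1}=-1/\gamma^c$ and $\beta_{2t}=-\gamma^d$. Set $\nu_k=\beta_k\pi_{\lceil k/2\rceil}$, and write $\mathbb E_k$ for expectation given $\mathcal F_{\lceil k/2\rceil}$. Dynamic programming gives $W_N=0$ and

$$S_k(x)=\max_{z\in Z_k,\ x+z\in X_k}\{\nu_kz+W_k(x+z)\},\qquad W_{k-1}(e)=\mathbb E_{k-1}S_k(a_ke). \tag{4}$$

Let $\mu_k=W_k'$. For $f\in L^2(X_k)$ and $y\in\mathbb R$, join $f$ to a constant piece of height $y$ and length $\ell_k$. Denote the non-increasing rearrangement of the result, placed on $X_k-Z_k$, by $\operatorname{sort}_k(f,y)$.

**Lemma III.2.** *Almost everywhere, $S_k'=\operatorname{sort}_k(\mu_k,-\nu_k)$ and $\mu_{k-1}(e)=a_k\mathbb E_{k-1}S_k'(a_ke)$. Moreover,*

$$\|\operatorname{sort}_k(f,y)-\operatorname{sort}_k(\tilde f,\tilde y)\|_2^2\le\|f-\tilde f\|_2^2+\ell_k(y-\tilde y)^2. \tag{5}$$

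### B. Equivalence within a tolerance

**Theorem III.3.** *Let $\varepsilon,\alpha\in(0,1)$. Take $q_i$ proportional to $\sum_t\bar p_{it}$, and $\bar u_{it}=\min D_{it}-\max C_{it}$. If*

$$m\ge\frac{14\,T}{\kappa\,\varepsilon^2}\ln\frac{4T}{\alpha},$$

*then, with probability at least $1-\alpha$, the sampled model and the fleet are equivalent within $\varepsilon P$.*

The probability refers only to the draw of the model. After a successful draw, the guarantee holds for every schedule.

The tolerance can be removed cheaply when the fleet can hold a symmetric reserve.

**Corollary III.4.** *Suppose that the fleet exactly follows the box $\prod_t[u_t^0-\varrho P,\,u_t^0+\varrho P]$, where $\varrho>\varepsilon$. Contract a successful model from Theorem III.3 by $\varrho/(\varrho+\varepsilon)$ about $u^0$. The fleet follows the result exactly. The result exactly follows the fleet contracted by $(\varrho-\varepsilon)/(\varrho+\varepsilon)$ about $u^0$.*

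Indeed, measuring outputs from $u^0$ gives $V_{\mathcal N}\ge\varrho P\|\pi\|$. Hence $|V_{\mathcal M}-V_{\mathcal N}|\le(\varepsilon/\varrho)V_{\mathcal N}$, and Lemma III.1 applies.

### C. Exact delivery for every fleet

The next result needs no reserve assumption. It allows equality constraints, and limits that vary over arbitrarily many orders of magnitude.

**Theorem III.5.** *Let $\varepsilon\in(0,1)$. Every fleet (1) has a feasible output profile $u^0$ and a reweighted model of size $O(T^{15}/\varepsilon^3)$ such that:*

1. *the fleet follows the model exactly;*
2. *the model exactly follows the fleet contracted by $1-\varepsilon$ about $u^0$.*

*The implied constant is absolute. A randomised polynomial-time algorithm finds such a model with probability at least $0.99$.*

## IV. Limiting Examples

### A. Number of devices

**Theorem IV.1.** *Let $B<1/(128\varepsilon^2)$ be a positive integer, and let $2B$ divide $T$. There is a lossless fleet for which every reweighted model equivalent within $\varepsilon P$ has size greater than $TB/4$.*

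Taking $B$ as large as allowed gives $\Omega(T/\varepsilon^2)$, which matches Theorem III.3 up to the logarithm.

**Theorem IV.2.** *For even $T$ and $\varepsilon\le1/2$, there is a lossless fleet for which every reweighted model with the two properties in Theorem III.5 has size at least $T^2/4$.*

The devices in this fleet have segments as their feasible output sets. For fixed $\varepsilon$, $O(T)$ of them suffice when requests are known in advance [11]. Real-time operation therefore requires larger models.

### B. Devices with several reservoirs

A *multi-reservoir device* holds one unit of water, initially in a specified reservoir. In each period all the water is routed, divisibly, along a given set of arcs between reservoirs. Arcs may be loops. Some arcs carry turbines, and the output is the total flow through those arcs. This is a resource with linear constraints and output in $[0,1]$.

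**Theorem IV.3.** *For infinitely many $T$, there are $n\ge2^{\sqrt T/3}$ and a family of at least $e^{n/8}$ fleets with the following properties. Each fleet has $n$ multi-reservoir devices with $O(T)$ reservoirs each. No resource is equivalent within $n/(23\sqrt T)$ to two fleets of the family.*

Any scheme for describing these fleets to that accuracy must therefore use $\Omega(n)$ bits for some fleet, whatever form its models take. At the same relative accuracy, Theorem III.3 represents any storage fleet by $O(T^2\log T/\kappa)$ devices.

## V. Discussion

An aggregator can submit the sampled model before the operator has chosen a forecast, an objective or a scenario tree. Any multistage schedule found on the model can be implemented on the same tree by the fleet, within the stated tolerance. Conversely, the model overlooks no policy of the fleet by more than that tolerance. For example, under Theorem III.3 their minimum expected unserved energies differ by at most $\varepsilon PT$ on every tree of demands.

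Model (1) permits simultaneous charging and discharging. If $C=[0,\bar c]$ and $D=[0,\bar d]$, one may instead require them to occupy disjoint parts of a period, through $c/\bar c+d/\bar d\le1$. Theorem III.3 remains true under this constraint, as shown at the end of its proof.

The results have three limitations. First, the maps in Definition II.1 are obtained by separation and compactness. On a given tree, disaggregation is a linear programme, but we do not give a polynomial-time universal controller. Second, the constants are conservative: $T=24$, $\kappa=1$ and $\varepsilon=\alpha=0.05$ give $m\approx10^6$. Third, device parameters are assumed known in advance.

## VI. Conclusions and Future Work

Every fleet of linear storage devices has a real-time model whose size is polynomial in the horizon and independent of the number of devices. With a tracking tolerance, simple random sampling achieves a nearly optimal size. The reason is the sorting structure of storage, and the conclusion fails for general convex devices.

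The best exponent of $T$ for exact delivery lies between 2 and 15 and remains open. So does the existence of an efficient universal controller.

## Appendix

### A. Proof of Lemma III.1

If $A$ follows $B$, apply the map to an optimal adapted schedule of $B$. The resulting schedule is adapted and loses at most $b\|\pi\|$.

Conversely, assume the inequality, and let $\Omega$ be a finite set of schedules of $B$. Give $\Omega$ the uniform measure, and let $\mathcal F_t$ be generated by the first $t$ decisions. The output $u^B$ is then adapted.

Let $K$ be the set of sums of the output of an adapted schedule of $A$ and an adapted error bounded by $b$. This set is compact and convex. If $u^B\notin K$, separation in the space of adapted processes gives a price process with

$$V_B(\pi)\ge\mathbb E\sum_t\pi_tu_t^B>V_A(\pi)+b\|\pi\|,$$

a contradiction. A map with the required properties therefore exists on $\Omega$.

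The space of all maps from schedules of $B$ to schedules of $A$ is compact in the product topology. Each requirement of Definition II.1 is a closed condition involving at most two arguments. Every finite collection of these conditions can be met, so all can be met. ∎

### B. Proof of Lemma III.2

By induction, $W_k$ is concave and piecewise linear. The function $S_k$ is its supremal convolution with the linear function of slope $-\nu_k$ on $-Z_k$. The graph of such a convolution joins the segments of the two graphs in order of decreasing slope. This gives the first identity, and differentiating (4) gives the second.

Non-increasing rearrangement preserves $L^2$ norms. It does not decrease inner products, by the Hardy–Littlewood inequality. It therefore does not increase distances, which is (5). ∎

### C. Proof of Theorem III.3

We use two supporting lemmas. Throughout, $\Psi(x)$ is either $x$ or $e^{\lambda x}$ with $\lambda>0$. Vectors denoted by $g$ are independent standard Gaussian vectors.

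**Lemma A.1 (symmetrisation).** *Let $F$ be a bounded class of functions of $i$ that vanish where $q_i=0$. For the weights (2), put $D_\pm=\sup_{f\in F}\pm\sum_i(w_i-1)f(i)$. Then*

$$\mathbb E\,\Psi\Big(\frac{mD_\pm}{\sqrt{2\pi}}\Big)\le\mathbb E\,\Psi\Big(\sup_{f\in F}\sum_{j=1}^mg_j\frac{f(i_j)}{q_{i_j}}\Big).$$

*Proof.* This is the standard argument [21]. Replace the mean by an independent sample, using Jensen's inequality. Insert independent random signs, and separate the two samples by convexity at the cost of a factor 2. Finally, write $g_j$ as a sign times $|g_j|$ and apply Jensen's inequality with $\mathbb E|g_j|=\sqrt{2/\pi}$. ∎

We also use the Sudakov–Fernique inequality [22, Theorem 2.2.3]. If finite Gaussian vectors $U,U'$ have equal means and $\mathbb E(U_a-U_b)^2\le\mathbb E(U'_a-U'_b)^2$ for all $a,b$, then $\mathbb E\max_aU_a\le\mathbb E\max_aU'_a$.

**Lemma A.2.** *Let $H_0=\mathbb R^m,H_1,\dots,H_K=\{0\}$ be Hilbert spaces. For $k=1,\dots,K$, let $\|\cdot\|_k$ be a seminorm on $\mathbb R^d$, and let $A_k$ be a matrix vanishing on its null space. Let $\Phi_k:H_k\times\mathbb R^d\to H_{k-1}$ be positively homogeneous, with*

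$$\|\Phi_k(y,\theta)-\Phi_k(\tilde y,\tilde\theta)\|^2\le\|y-\tilde y\|^2+|A_k(\theta-\tilde\theta)|^2. \tag{A.1}$$

*For an adapted process $(\theta_k)$ on any finite filtered probability space with $\mathcal G_0$ trivial, define*

$$y_K=0,\qquad y_{k-1}=\mathbb E[\Phi_k(y_k,\theta_k)\mid\mathcal G_{k-1}].$$

*Let $Y$ be the set of all $y_0$ obtained with $\sum_k\mathbb E\|\theta_k\|_k\le1$. Then*

$$\mathbb E\,\Psi\Big(\sup_{y\in Y}\langle g,y\rangle\Big)\le\mathbb E\,\Psi\big(\max_kG_k\big),\qquad G_k=\sup_{\|\theta\|_k\le1}\langle g^{(k)},A_k\theta\rangle .$$

*Proof.* Since $Y$ has a countable dense subset, monotone convergence reduces the claim to finitely many processes. Only finitely many vectors then occur, so Gaussian vectors may be taken on their spans. For each process put

$$\chi_k=\mathbb E\Big[\sum_{j\ge k}\|\theta_j\|_j\Bigm|\mathcal G_k\Big].$$

On an atom where $\chi_k=0$, backward induction using (A.1) and $\Phi_j(0,0)=0$ gives $\Phi_k(y_k,\theta_k)=0$.

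Let $M_k(g)$ be the maximum of zero and the numbers

$$\langle g,\Phi_k(y_k,\theta_k)\rangle/\chi_k,$$

taken over all the processes and all atoms of $\mathcal G_k$ with $\chi_k>0$. Set $M_{K+1}=0$. Compare these Gaussian variables with

$$\big(\langle g',y_k\rangle+\langle g^{(k)},A_k\theta_k\rangle\big)/\chi_k. \tag{A.2}$$

Add to both families a variable equal to a constant $c\ge0$. By homogeneity and (A.1), the Sudakov–Fernique inequality applies.

The numerator in (A.2) is at most

$$M_{k+1}(g')\,\mathbb E[\chi_{k+1}\mid\mathcal G_k]+G_k\|\theta_k\|_k\le\chi_k\max\{M_{k+1}(g'),G_k\}.$$

Consequently,

$$\mathbb E\max\{M_k,c\}\le\mathbb E\max\{M_{k+1},G_k,c\}\qquad\text{for every }c\ge0.$$

Since $G_k$ is independent of $M_{k+1}(g')$, we may condition on it and iterate. This gives $\mathbb E(M_1-c)_+\le\mathbb E(\max_kG_k-c)_+$.

On $[0,\infty)$, $\Psi$ is a constant plus a nonnegative mixture of the functions $(x-c)_+$, $c\ge0$. Finally, $\langle g,y_0\rangle\le M_1(g)\,\mathbb E\chi_1\le M_1(g)$. ∎

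*Step 1: a formula for the value.* Fix a device and let $V^\circ=V-\mathbb E\sum_t\pi_t\bar u_t$. Write $\underline e_k=\min X_k$ and $Z_k=[z_k^-,z_k^+]$. The profile $\bar u$ corresponds to $z_k=z_k^+$ for all $k$. Define

$$I_k=[\underline e_k-z_k^+,\ a_k\underline e_{k-1}].$$

This is the part of the domain of $S_k$ to the left of $a_kX_{k-1}$. Since $\underline e_k$ is attained, $\underline e_k\ge a_k\underline e_{k-1}+z_k^-$, and so $|I_k|\le\ell_k$.

At the left end of its domain, $S_k$ equals $\nu_kz_k^++W_k(\underline e_k)$. Hence

$$W_{k-1}(\underline e_{k-1})=\mathbb E_{k-1}\Big[W_k(\underline e_k)+\nu_kz_k^++\int_{I_k}S_k'\Big].$$

As $X_0$ is the single initial state, summing gives

$$V^\circ=\sum_k\sqrt{\ell_k}\;\mathbb E\zeta_k,\qquad \zeta_k=\ell_k^{-1/2}\int_{I_k}S_k', \tag{A.3}$$

with $\zeta_k=0$ when $\ell_k=0$. In particular $V_i^\circ=0$ if $q_i=0$.

*Step 2: contraction.* Consider the vector

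$$(\mu_k,\mathbb E_k\zeta_{k+1},\dots,\mathbb E_k\zeta_N)\in L^2(X_k)\oplus\mathbb R^{N-k}.$$

To pass from $k$ to $k-1$, we sort, apply the linear map $S'\mapsto(a_kS'(a_k\,\cdot),\zeta_k)$, and take a conditional expectation. The linear map has norm at most one, because the squared norm of its image is at most

$$a_k\int_{a_kX_{k-1}}(S')^2+\int_{I_k}(S')^2\le\|S'\|_2^2 .$$

No information arrives between the two steps of a period. By (5), their composition satisfies (A.1) with $\theta=\pi_t$ and squared coefficient $\ell_{2t-1}\beta_{2t-1}^2+\ell_{2t}\beta_{2t}^2$.

Let $L_i=\sum_k\ell_{ik}$, and multiply the vectors of device $i$ by $\sqrt{L_i}/q_i$. By (A.3), $V_i^\circ/q_i$ is a linear functional of norm one of the scaled vector at $k=0$. Include this functional in the map for period 1, and take the direct sum over the sample.

Lemma A.2 now applies with $K=T$, $\|\theta\|_t=|\theta|$ and $y_0=(V^\circ_{i_j}/q_{i_j})_j$. It has

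$$G_t=\Big|\sum_jg^{(t)}_j\sigma_{i_jt}\Big|,\qquad \sigma_{it}^2=\frac{L_i}{q_i^2}\sum_{k=2t-1}^{2t}\ell_{ik}\beta_{ik}^2 .$$

*Step 3: the tail bound.* Let $\Lambda=\sum_{i,t}\bar p_{it}\le TP$ and $v=TP^2/\kappa$. We have $L_i\le q_i\Lambda/\gamma_i^d$, and the sum in $\sigma_{it}^2$ is at most $\bar p_{it}/\gamma_i^c$. Therefore

$$\sigma_{it}^2\le\frac{\Lambda\bar p_{it}}{\kappa q_i}\le Tv,\qquad \sum_iq_i\sigma_{it}^2\le v .$$

Choose $\lambda=\varepsilon P/(\sqrt{2\pi}\,v)$. Then $\lambda^2\sigma_{it}^2/2\le\varepsilon^2\kappa/(4\pi)<0.1$. Since $e^x\le1+1.1x$ on $[0,0.1]$, averaging over the Gaussians and the sample gives

$$\mathbb Ee^{\lambda G_t}\le2\exp(0.55\,m\lambda^2v).$$

Apply Lemmas A.1 and A.2 to the functions $i\mapsto V_i^\circ(\pi)$ with $\|\pi\|\le1$. Markov's inequality yields

$$\Pr(D_\pm>\varepsilon P)\le2T\exp(-0.45\,m\lambda^2v)\le2T\exp\Big(-\frac{m\kappa\varepsilon^2}{14T}\Big)\le\frac\alpha2 .$$

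By (2), $V_{\mathcal M}-V_{\mathcal N}=\sum_i(w_i-1)V_i^\circ$. Homogeneity and Lemma III.1 complete the proof. ∎

*The time-sharing constraint.* Fix the net energy change in a period. If $\pi_t\ge0$, it is optimal to avoid simultaneous operation, so the constraint changes nothing. If $\pi_t<0$, it is optimal to operate on the segment joining $(\bar c,0)$ to $(0,\bar d)$. In $V^\circ$, this replaces both coefficients $\beta_k$ by their $\ell_k$-weighted mean, which does not increase $\sum\ell_k\beta_k^2$. The map $\pi_t\mapsto(\sqrt{\ell_k}\nu_k)_{k=2t-1,2t}$ thus remains positively homogeneous with the same Lipschitz bound, and the proof applies unchanged.

### D. Proof of Theorem III.5

We need an error bound relative to the value of the fleet. We first express each device's value through price differences that the device can exploit. We then suppress the effect of very short pieces of its marginal value curve.

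*Step 1: a central baseline.* Fix a device in the form (3). Divide $e_k$ and $z_k$ by $a_1\cdots a_k$ and adjust $\beta_k$, so that every $a_k=1$. Shrink $Z_k$ to the values attained on feasible schedules. Let $\ell_k=|Z_k|$ and $R_k=|X_k|$ in these coordinates. Then $R_{k-1}\le R_k+\ell_k$.

The pointwise minimum and maximum of two feasible energy trajectories are feasible, since their increments lie between the original increments. Hence there are a lowest and a highest trajectory. Give each of these weight $1/4$. For each of the $2N$ endpoints of the intervals $Z_k$, give weight $1/(4N)$ to a schedule attaining it.

Call the weighted average the *baseline*, and let $\bar u$ be its output. Measure all variables from it. Then

$$[-R_k/4,\,R_k/4]\subseteq X_k,\qquad[-\ell_k/(4N),\,\ell_k/(4N)]\subseteq Z_k. \tag{A.4}$$

Below, $V=W_0(0)\ge0$ is the value relative to the baseline.

*Step 2: elementary trades.* Put $\phi_k=\ell_k/(\ell_k+R_k)$, with $0/0=0$, and $r_k=\phi_kR_k$. Then

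$$r_k\le\min\{\ell_k,R_k\}\le2r_k .$$

Trade $k$ does nothing before step $k$, takes $z_k=1$, and then takes $z_j=-\phi_je_{j-1}$ for $j>k$. Its conditional expected revenue at step $k$ is $\rho_k=\nu_k+\lambda_k$, where

$$\lambda_N=0,\qquad\lambda_{k-1}=\mathbb E_{k-1}[\lambda_k-\phi_k\rho_k].$$

Scale this trade by $r_k$, and let $v_k\in\mathbb R^T$ be its output. Then $r_k\rho_k=\langle v_k,\mathbb E_k\pi\rangle$.

Using $R_{j-1}\le R_j+\ell_j$, induction shows that the scaled trade has $|z_j|\le\ell_j$ and $|e_j|\le R_j$ for all $j$. By (A.4), multiplying it by $\operatorname{sign}(\rho_k)/(4N)$ gives a feasible adapted schedule. Thus $\mathbb E\,r_k|\rho_k|\le4NV$, and

$$U:=\sum_k\mathbb E\,r_k|\rho_k|\le4N^2V. \tag{A.5}$$

*Step 3: the recursion in terms of trades.* For $h\ge0$ define

$$B_k^h(f,\rho)=\operatorname{sort}_k\Big(f+\frac{r_k\rho}{\max\{R_k,h\}},\ -\frac{r_k\rho}{\max\{\ell_k,h\}}\Big)\Big|_{X_{k-1}},$$

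ignoring pieces of length zero. Let $\psi_N^h=0$ and $\psi_{k-1}^h=\mathbb E_{k-1}B_k^h(\psi_k^h,\rho_k)$.

Subtracting $\lambda_k-\phi_k\rho_k$ from the two arguments of $\operatorname{sort}_k(\mu_k,-\nu_k)$ gives $\mu_k-\lambda_k+\phi_k\rho_k$ and $-(1-\phi_k)\rho_k$. Lemma III.2 therefore shows that $\psi_k^0=\mu_k-\lambda_k$.

Sorting preserves the $L^1$ norm, so for every $h\ge0$,

$$\|\psi_s^h\|_1\le2\,\mathbb E_s\sum_{k>s}r_k|\rho_k|. \tag{A.6}$$

For $h>0$, inequality (5) and the triangle inequality give

$$\|B_k^h(f,\rho)-B_k^h(\tilde f,\tilde\rho)\|_2\le\|f-\tilde f\|_2+\sqrt{2/h}\;r_k|\rho-\tilde\rho|. \tag{A.7}$$

Write $Z_s\cap X_s=[j_s^-,j_s^+]$. This interval contains zero and has length at most $2r_s$. With $x_-=\max\{-x,0\}$, define

$$\Gamma_s(f,\rho)=\int_0^{j_s^+}(f+\rho)_++\int_{j_s^-}^0(f+\rho)_- .$$

Since $\psi_s^0+\rho_s=\mu_s+\nu_s$ is non-increasing, $S_s(0)-W_s(0)=\Gamma_s(\psi_s^0,\rho_s)$. Hence

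$$V=\sum_s\mathbb E\,\Gamma_s(\psi_s^0,\rho_s).$$

By the Cauchy–Schwarz inequality,

$$|\Gamma_s(f,\rho)-\Gamma_s(\tilde f,\tilde\rho)|\le\sqrt{2r_s}\,\|f-\tilde f\|_2+2r_s|\rho-\tilde\rho|. \tag{A.8}$$

*Step 4: suppressing short pieces.* Let $\varepsilon'=\varepsilon/6$ and $\delta=\varepsilon'/(64N^4)$. Define

$$\tilde V_s=\mathbb E\,\Gamma_s(\psi_s^{\delta r_s},\rho_s),\qquad\tilde V=\sum_s\tilde V_s .$$

Terms with $r_s=0$ vanish in both $V$ and $\tilde V$. We claim that

$$|V-\tilde V|\le\varepsilon'V. \tag{A.9}$$

Call two non-increasing functions $f,\tilde f$ on one interval *$\Delta$-close* if the lengths of $\{f>y\}$ and $\{\tilde f>y\}$ differ by at most $\Delta$ for every $y$. Equivalently,

$$f(e+\Delta)\le\tilde f(e),\qquad\tilde f(e+\Delta)\le f(e)$$

for almost every $e$ at which both sides are defined. The second form is preserved by averaging and by restriction.

The maps $B_k^0$ and $B_k^h$ treat a piece differently only if its length is below $h$. By the first form, they send $\Delta$-close arguments to $(\Delta+2h)$-close results. Thus $\psi_s^0$ and $\psi_s^h$ are $2Nh$-close.

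For $\Delta$-close functions, bound the part of $\Gamma_s(f,\rho)$ within distance $\Delta$ of zero by monotonicity. Shift the remaining parts towards zero by $\Delta$. This gives

$$\Gamma_s(f,\rho)\le\Gamma_s(\tilde f,\rho)+\Delta\,|f(0)+\rho|,$$

and likewise with $f$ and $\tilde f$ exchanged. Monotonicity and (A.4) give $|f(0)|\le4\|f\|_1/R_s\le4\|f\|_1/r_s$.

Take $\Delta=2N\delta r_s$ and use (A.6). The error in term $s$ is at most

$$2N\delta\;\mathbb E\Big[r_s|\rho_s|+8\sum_{k>s}r_k|\rho_k|\Big]\le16N\delta U .$$

Summing over $s$ and applying (A.5) proves (A.9).

*Step 5: sampling probabilities.* Restore the device index and put

$$\|\theta\|_k=\sum_i|\langle v_{ik},\theta\rangle|,\qquad\theta_k=\mathbb E_k\pi .$$

Then $\sum_k\mathbb E\|\theta_k\|_k=\sum_iU_i$.

Fix $k$ and omit zero vectors. By Lewis's theorem [23], there is a positive definite operator $Q$ on the span of the $v_{ik}$ such that

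$$Q=\sum_i\frac{v_{ik}v_{ik}^{\mathsf T}}{|v_{ik}|_k},\qquad\text{where }|v|_k=(v^{\mathsf T}Q^{-1}v)^{1/2}.$$

Taking the trace of $Q^{-1}Q$ gives $\sum_i|v_{ik}|_k\le T$. For $v$ in the span, expanding $v^{\mathsf T}Q^{-1}Q\theta$ and using Cauchy–Schwarz gives

$$|\langle v,\theta\rangle|\le|v|_k\,\|\theta\|_k. \tag{A.10}$$

Choose $q_i$ proportional to $\sum_k|v_{ik}|_k$. A device for which this sum is zero has $V_i=\tilde V_i=0$. If this holds for all devices, the baseline alone is the required model. Otherwise, summing over devices with $q_i>0$,

$$\sum_{i,k}|v_{ik}|_k^2/q_i\le(NT)^2. \tag{A.11}$$

*Step 6: the sampling error.* Fix $s$. For each sampled device with $r_s>0$, use the state $\sqrt{2r_s}\,\psi_k^{\delta r_s}$ when $k\ge s$, and $\mathbb E_k\Gamma_s(\psi_s^{\delta r_s},\rho_s)$ when $k<s$. Use the zero state if $r_s=0$.

Each backward map is positively homogeneous. By (A.7) and (A.8), it sends inputs at distance $x$ to outputs at distance at most $x+y$, where

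$$y=2\delta^{-1/2}|\langle v_k,\theta-\tilde\theta\rangle| .$$

Divide the state at each $k<N$ by $\sqrt{N-k}$. Then (A.1) holds, because

$$\frac{(x+y)^2}{N-k+1}\le\frac{x^2}{N-k}+y^2$$

for $k<N$, while $x=0$ for $k=N$.

Divide also by $q_{i_j}$ and take the direct sum over the sample. Lemma A.2 applies with $K=N$. The rows of $A_k$ are $2\delta^{-1/2}v_{i_jk}^{\mathsf T}/q_{i_j}$, and the entries of $y_0$ are $\tilde V_{i_js}/(\sqrt N\,q_{i_j})$.

By (A.10) and (A.11), averaging over the Gaussians and the sample,

$$\mathbb E\max_kG_k\le\Big(\sum_k\mathbb EG_k^2\Big)^{1/2}\le2NT\sqrt{m/\delta}=N^2\sqrt{m/\delta}.$$

Let $\Xi$ be the supremum of $|\sum_i(w_i-1)\tilde V_i|$ over price processes with $\sum_iU_i\le1$. Apply Lemma A.1 with $\Psi(x)=x$, and sum over $s$ and both signs. This gives

$$\mathbb E\,\Xi\le2\sqrt{2\pi}\,N^{7/2}/\sqrt{\delta m}.$$

For a suitable $m=O(N^{15}/\varepsilon^3)$, Markov's inequality gives $4N^2\Xi\le\varepsilon'$ with probability at least $0.99$. On this event, (A.5) and (A.9) imply, for every price process,

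$$\frac{1-2\varepsilon'}{1+\varepsilon'}\sum_iV_i\le\sum_iw_iV_i\le\frac{1+2\varepsilon'}{1-\varepsilon'}\sum_iV_i .$$

Multiply all weights by $(1-\varepsilon')/(1+2\varepsilon')$. Then

$$(1-\varepsilon)\sum_iV_i\le\sum_iw_iV_i\le\sum_iV_i .$$

Take $u^0=\sum_i\bar u_i$ and $o=\sum_i(1-w_i)\bar u_i$. Lemma III.1 with $b=0$ gives both claims.

The baselines are found by linear programming. The Lewis weights $|v_{ik}|_k$ can be approximated within a constant factor in polynomial time [24], which changes (A.11) only by a constant factor. ∎

### E. Proof of Theorem IV.1

A *pair device* $(s,t)$ of rating $h$, with $s<t$, is a lossless battery of capacity $2h$ that starts and ends half full. It can charge or discharge up to $h$ in periods $s$ and $t$ only. Its outputs in these periods are $x$ and $-x$, where $|x|\le h$.

Divide the horizon into blocks of length $2B$. In each block, take a pair device of rating 1 for every $s$ in the first half and every $t$ in the second half. There are $TB/2$ devices, and $P=2B$. For deterministic $\pi\in\{-1,1\}^T$, device $(s,t)$ has value $1-\pi_s\pi_t$.

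By Lemma III.1, an equivalent model has value error at most $2\varepsilon BT$. Average the errors at $\pi$ and $-\pi$ to remove the fixed profile. Then reverse the prices in all second halves and take half the difference. We obtain

$$\Big|\sum_{(s,t)}(1-w_{st})\pi_s\pi_t\Big|\le2\varepsilon BT\qquad\text{for all }\pi\in\{-1,1\}^T.$$

Let $n_s\le B$ count the zero weights with first index $s$. Choose the second-half prices uniformly at random. Khintchine's inequality, with its optimal constant $1/\sqrt2$, gives

$$\mathbb E\Big|\sum_t(1-w_{st})\pi_t\Big|\ge\sqrt{n_s/2}\ge n_s/\sqrt{2B}.$$

Choose each $\pi_s$ to match the sign of this sum. If the model has size at most $TB/4$, then $\sum_sn_s\ge TB/4$. Hence $2\varepsilon\ge1/(4\sqrt{2B})$, contradicting $B<1/(128\varepsilon^2)$. ∎

### F. Proof of Theorem IV.2

Take a pair device $(s,t)$ of rating $3^{-s}$ for all $s\le T/2<t$. Put $\tau_s=\sum_{s'=s}^{T/2}3^{-s'}$, so that $\tau_{s+1}\le\tau_s/3$.

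In test $(s,t)$, a fair sign is revealed in period $s$. The price in period $t$ equals that sign, and all other prices are zero. Fixed profiles earn zero. Device $(s',t)$ earns $3^{-s'}$ if $s'\ge s$, and every other device earns zero. By Lemma III.1, the model's value must lie in $[\tau_s/2,\tau_s]$.

If $w_{st}=0$, this value equals the model's value in test $(s+1,t)$, or zero when $s=T/2$. It is then at most $\tau_s/3$, a contradiction. All $T^2/4$ weights are therefore positive. ∎

### G. Proof of Theorem IV.3

Fix $k\ge1$ and a prime $p\in[2k,4k]$. Let $n=2^k$ and $T=k(p+1)+p$, so that $2k^2\le T\le9k^2$.

*Devices.* For $x\in\{0,1\}^k$ and $y\in\{0,1\}$, device $(x,y)$ has one reservoir for each element of $\mathbb F_p$ and one for each affine function $\mathbb F_p\to\mathbb F_p$. Its water starts in the reservoir of the element $y$. Round $j=1,\dots,k$ lasts $p+1$ periods.

- In the first period, water at an element $v$ moves to any function $f$ with $f(x_j)=v$.
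- The remaining periods are indexed by $r\in\mathbb F_p$. In one of these, freely chosen, water at $f$ must pass through a turbine to the element $f(r)$. It waits there until the round ends.

The final $p$ periods are also indexed by $\mathbb F_p$. Water at $v$ stays there, passing through a turbine in period $v$ only.

*Prices.* Given $F:\{0,1\}^k\to\{0,1\}$, let $\hat F$ be its multilinear extension over $\mathbb F_p$. Draw $r_1,\dots,r_k$ independently and uniformly from $\mathbb F_p$, revealing $r_j$ in the second period of round $j$.

The process $\pi^F$ equals one in period $r_j$ of each round $j$, and in the final period indexed by $\hat F(r_1,\dots,r_k)$. It is zero otherwise, so $\|\pi^F\|=k+1$.

*Values.* An adapted flow has the same expected revenue as a single particle routed at random in the corresponding proportions. Define

$$v_j^*=\hat F(r_1,\dots,r_j,x_{j+1},\dots,x_k),\qquad f_j^*(\cdot)=\hat F(r_1,\dots,r_{j-1},\,\cdot\,,x_{j+1},\dots,x_k).$$

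Then $v_0^*=F(x)$, $f_j^*(x_j)=v_{j-1}^*$ and $f_j^*(r_j)=v_j^*$. If $y=F(x)$, choosing $f_j^*$ and period $r_j$ in each round earns the maximum, $k+1$.

Suppose $y\ne F(x)$. To earn $k+1$, the particle must use period $r_j$ in every round and finish at $v_k^*$. In some round it must then choose $f\ne f_j^*$ with $f(r_j)=f_j^*(r_j)$. The choice precedes $r_j$, and distinct affine functions agree in at most one point. The total probability is therefore at most $k/p\le1/2$. In every other case the particle earns at most $k$, so the device's value is at most $k+1/2$.

*Counting.* Let $\mathcal N_F$ consist of the $n$ devices $(x,F(x))$. If $F$ and $F'$ differ at $n/4$ or more points, then

$$V_{\mathcal N_F}(\pi^F)-V_{\mathcal N_{F'}}(\pi^F)\ge n/8 .$$

If one resource is equivalent within $b$ to both fleets, Lemma III.1 gives $2b(k+1)\ge n/8$. Since $k+1\le\sqrt{2T}$, this forces $b>n/(23\sqrt T)$.

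By Hoeffding's inequality, a Hamming ball of radius $n/4$ contains at most a fraction $e^{-n/8}$ of all functions $F$. Greedy selection therefore gives at least $e^{n/8}$ functions at pairwise distance at least $n/4$. ∎

## References

[1] M. P. Evans, S. H. Tindemans and D. Angeli, "A graphical measure of aggregate flexibility for energy-constrained distributed resources," arXiv:1805.09315.

[2] S. Zachary, S. Tindemans, M. Evans, J. Cruise and D. Angeli, "Scheduling of energy storage," arXiv:2006.16979.

[3] D. Angeli, Z. Dong and G. Strbac, "On optimal coordinated dispatch for heterogeneous storage fleets with partial availability," arXiv:2203.08659.

[4] S. Li, A. Shetty, K. Poolla and P. Varaiya, "Optimal resource procurement and the price of causality," arXiv:1906.02907.

[5] Y. Wen, Z. Hu, S. You and X. Duan, "Aggregate feasible region of DERs: Exact formulation and approximate models," *IEEE Trans. Smart Grid*, 2022.

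[6] K. Mukhi, G. Loho and A. Abate, "Exact characterization of aggregate flexibility via generalized polymatroids," arXiv:2503.23458.

[7] F. L. Müller, J. Szabó, O. Sundström and J. Lygeros, "Aggregation and disaggregation of energetic flexibility from distributed energy resources," *IEEE Trans. Smart Grid*, 2019.

[8] F. Al Taha, T. Vincent and E. Bitar, "A multi-battery model for the aggregate flexibility of heterogeneous electric vehicles," arXiv:2304.06769.

[9] J. Liu, C. Chen, X. Ai, J. Fang, J. Wang and J. Wen, "Mean-field learning for storage aggregation," arXiv:2601.21039.

[10] A. Jambulapati, J. R. Lee, Y. P. Liu and A. Sidford, "Sparsifying sums of norms," arXiv:2305.09049.

[11] V. Reis and T. Rothvoss, "Linear-size $\ell_1$ sparsifiers," arXiv:2606.28147.

[12] H. Hao, B. M. Sanandaji, K. Poolla and T. L. Vincent, "Aggregate flexibility of thermostatically controlled loads," *IEEE Trans. Power Syst.*, 2015.

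[13] M. P. Evans, S. H. Tindemans and D. Angeli, "Flexibility framework with recovery guarantees for aggregated energy storage devices," arXiv:2110.08549.

[14] M. Elsaadany and M. R. Almassalkhi, "Making aggregations reliable: Realizability guarantees for battery fleets with heterogeneous power and energy limits," arXiv:2606.01562.

[15] B. Xu, M. Korpås and A. Botterud, "Operational valuation of energy storage under multi-stage price uncertainties," *Proc. IEEE CDC*, 2020.

[16] D. Blackwell, "Equivalent comparisons of experiments," *Ann. Math. Statist.*, 1953.

[17] N. Golowich, A. Rakhlin and O. Shamir, "Size-independent sample complexity of neural networks," *Proc. COLT*, 2018.

[18] A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. P. Woodruff and Q. Zhang, "On sketching quadratic forms," *Proc. ITCS*, 2016.

[19] C. Lund, L. Fortnow, H. Karloff and N. Nisan, "Algebraic methods for interactive proof systems," *J. ACM*, 1992.

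[20] R. Raz, "Quantum information and the PCP theorem," *Algorithmica*, 2009.

[21] M. Ledoux and M. Talagrand, *Probability in Banach Spaces*. Springer, 1991.

[22] R. J. Adler and J. E. Taylor, *Random Fields and Geometry*. Springer, 2007.

[23] D. R. Lewis, "Finite dimensional subspaces of $L_p$," *Studia Math.*, 1978.

[24] M. B. Cohen and R. Peng, "$\ell_p$ row sampling by Lewis weights," *Proc. STOC*, 2015.
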